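# Semiclassical normal forms of integrable systems without nondegeneracy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vũ Ngọc proved a normal form modulo $O(h^\infty)$ for $n$ commuting pseudodifferential operators at a nondegenerate critical point of the moment map. For analytic symbols we remove the nondegeneracy hypothesis, allow arbitrary resonances, and obtain a remainder $O(e^{-c/h})$. This is the quantum analogue of Zung's convergence theorem. For smooth symbols we prove a strict extension of Vũ Ngọc's theorem to degenerate critical points. In each setting we determine exactly which linear parts guarantee his normal form.

## 1. Introduction

### 1.1 Setting

We work near $0\in\mathbb R^{2n}$, with $z=(x,\xi)$. A semiclassical operator is identified, modulo $O(h^\infty)$, with its formal Weyl symbol $a=\sum h^ka_k(z)$. Composition is the Moyal product
$$a\star b=\sum_{m\ge0}\frac1{m!}\Big(\frac h{2i}\Big)^m\Lambda^m(a,b),$$
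where $\Lambda^m$ is the $m$-th power of the bidifferential operator $\Lambda(a,b)=\{a,b\}=\partial_\xi a\cdot\partial_xb-\partial_xa\cdot\partial_\xi b$. Put $X_a=\{a,\cdot\}$ and
$$\{a,b\}_\star=\tfrac ih(a\star b-b\star a)=\{a,b\}+O(h^2).$$
The two brackets agree when $a$ is quadratic. The product is invariant under complex linear symplectic changes of coordinates.

A symbol is *analytic* if the $a_k$ are holomorphic on a common complex neighbourhood and satisfy $|a_k|\le C^{k+1}k!$ there.

A *system* is an $n$-tuple $P=(P_1,\dots,P_n)$ of $\star$-commuting smooth symbols whose principal symbols $p_j$ are real, vanish at $0$, and have almost everywhere independent differentials. It is *self-adjoint* if the $P_j$ are real. Its *linear part* $V\subset\mathfrak{sp}(2n,\mathbb R)$ consists of the quadratic parts of those real linear combinations of the $p_j$ that are critical at $0$.

Let $\mathfrak c$ be a Cartan subalgebra of $\mathfrak{sp}(2n,\mathbb R)$, with Williamson basis $q_1,\dots,q_n$ (elliptic, hyperbolic and focus-focus forms), and let $Q_j=\mathrm{Op}(q_j)$. Let $C_q$ be the algebra of smooth functions that Poisson commute with all $q_j$. The commutant of the $Q_j$ is $\mathcal C_Q=C_q[[h]]$, and it is $\star$-commutative [VN1, Prop. 3.2].

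We call $P$ *normalizable* if there is an elliptic Fourier integral operator $U$, attached to a symplectic germ fixing $0$, such that $U^{-1}P_jU\in\mathcal C_Q$ near $0$ for all $j$, modulo $O(h^\infty)$.

### 1.2 Previous results

**Theorem V** (Vũ Ngọc [VN1, Thm 3.1]). *If $dp(0)=0$ and $V=\mathfrak c$, then $P$ is normalizable, with $U$ unitary if $P$ is self-adjoint.*

The hypothesis $V=\mathfrak c$ is Eliasson's *nondegeneracy*. The proof rests on Eliasson's theorem [E] and a singular Poincaré lemma (see also [MV]). Versions for nondegenerate singularities of positive rank are in [TZ] and [VN2].

For $n=1$, at a Morse point, the normal form with analytic symbols is due to Helffer and Sjöstrand [HS]. Non-self-adjoint versions are due to Garay [G1], Hitrik and Zworski [HZ], and Réguer [R]. Garay [G2] treats integrable systems in higher dimension through finiteness theorems, which need a holonomicity condition on the singularity. We therefore claim no novelty for the nondegenerate case of Theorem A below. Paul and Stolovitch [PS] obtain convergent quantum normal forms in a different setting, that of perturbations of linear flows on tori.

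In classical analytic mechanics, the nondegeneracy hypothesis of Vey [Ve] was weakened to nonresonance by Ito [I] and removed by Zung.

**Theorem Z** (Zung [Z1, Thm 1.1]). *Let $p_1,\dots,p_n$ be real analytic and Poisson commuting, with $dp_1\wedge\dots\wedge dp_n\not\equiv0$ and $dp_1(0)=0$. There is a real analytic symplectic germ $\kappa$ fixing $0$ such that $p_1\circ\kappa$ Poisson commutes with the semisimple part of its quadratic part.*

To my knowledge, no quantum version of the theorems of Ito and Zung was known.

### 1.3 New results

Let $V_s$ be the set of semisimple parts of elements of $V$. Since $V$ is abelian, $V_s$ is a vector space contained in a Cartan subalgebra $\mathfrak c$. In suitable complex linear symplectic coordinates $(y,\eta)$, every $g\in\mathfrak c$ has the form $g=\sum\lambda_j(g)y_j\eta_j$. We call a subspace $V'\subset\mathfrak c$

- *nonresonant* if no nontrivial integer combination of the $\lambda_j$ vanishes on $V'$;
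- *dense* if $\exp V'$ is dense in the subgroup $\exp\mathfrak c$ of $Sp(2n,\mathbb R)$.

Dense implies nonresonant, because a resonance gives a nontrivial continuous homomorphism $\exp\mathfrak c\to\mathbb C^*$ that is trivial on $\exp V'$. For purely elliptic $\mathfrak c$ the two notions coincide, and a generic line is dense.

Give $z^\alpha h^k$ the *weight* $|\alpha|+2k$. An *analytic quantum canonical transformation* is the time-one map $\Phi=\Phi_1$ of a Heisenberg equation
$$\partial_t\Phi_ta=\{g_t,\Phi_ta\}_\star,\qquad\Phi_0=\mathrm{id}.\tag{1}$$
Here $g_t$ is a piecewise continuous, uniformly analytic family of symbols, with real principal symbols and only terms of weight $\ge3$. We call $\Phi$ *unitary* if the $g_t$ are real. By Lemma 2, $\Phi$ preserves analytic symbols. By Egorov's theorem, it is conjugation by an elliptic Fourier integral operator.

**Theorem A (analytic systems, arbitrary singularities).** *For every analytic system $P$ there is an analytic quantum canonical transformation $\Phi$, unitary if $P$ is self-adjoint, such that*
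$$\{S,\Phi P_j\}_\star=0\qquad\text{for all }S\in V_s\text{ and all }j.$$
*If $V_s$ is nonresonant, then $\Phi P_j=F_j(Q_1,\dots,Q_n;h)$, as a series of $\star$-powers, where $F_j(s;h)$ is an analytic symbol near $0\in\mathbb C^n$.*

Nothing is assumed about the rank of $dp(0)$, small divisors, or the critical set of $p$, which may be a hypersurface. The bound $k!$ cannot be lowered to $k!^{\,\theta}$ with $\theta<1$: for $\xi^2+x^2+x^4$, the ground state series $F(h;h)$ diverges factorially [BW].

We now pass to actual operators. Say that $\mathbf A=\mathrm{Op}(\sigma)$ *realizes* an analytic symbol $a$ if $|\sigma(z;h)|\le C\langle z\rangle^C$ on $\mathbb R^{2n}$ and, on a fixed real neighbourhood of $0$,
$$\Big|\sigma-\sum_{k<L}h^ka_k\Big|\le C^{L+1}L!\,h^L\quad\text{for all }L.$$
Let $\mathcal N=\mathrm{Op}(|z|^2)/2h-n/2$ be the number operator, and let $\Pi_m$ be its spectral projector for $[0,m]$. Thus $\Pi_{\delta/h}$ microlocalizes to the fixed ball $|z|^2\le2\delta$. Write $a_{\le M}$ for the part of the Taylor series of $a$ of weight at most $M$.

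**Theorem B (exponentially small remainder).** *Let $\mathbf P_j$ realize $P_j$, and let $\Phi$ be as in Theorem A. Fix a small $\delta>0$ and put $M=\lfloor\delta/h\rfloor$. The propagator $U$ of (1), defined in §4, and its inverse are uniformly bounded on $L^2(\mathbb R^n)$, and $U$ is unitary if $P$ is self-adjoint. For some $c>0$ and all small $h$,*
$$\big\|\Pi_M\big(U^{-1}\mathbf P_jU-\mathrm{Op}((\Phi P_j)_{\le M})\big)\Pi_{M/2}\big\|\le e^{-c/h}.$$

The operator $\mathrm{Op}((\Phi P_j)_{\le M})$ commutes exactly with $\mathrm{Op}(S)$ for $S\in V_s$. In the nonresonant case it is a Taylor polynomial of $F_j$ evaluated at $(Q;h)$.

A smooth system has an *analytic foliation* if, in some $C^\infty$ symplectic chart at $0$, one has $dp=A\,df$ with $f=(f_1,\dots,f_n)$ real analytic and $A$ a smooth invertible matrix. This holds whenever the principal symbols are analytic. It also holds for every nondegenerate system, with $f=q$, by Eliasson's theorem and [VN1, Lemme 2.6]. So the next theorem strictly extends Theorem V.

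**Theorem C (smooth systems).** *Let $P$ be a smooth system with an analytic foliation and $dp(0)=0$. If $V$ is a dense subspace of $\mathfrak c$ in the above sense, then $P$ is normalizable, with $U$ unitary if $P$ is self-adjoint.*

The conditions on $V$ are optimal.

**Theorem D.** *Let $n\ge2$ and let $V\subset\mathfrak c$ be a subspace. In each class below, the stated condition is necessary and sufficient for all systems with $dp(0)=0$ and linear part $V$ to be normalizable.*

| | Class | Condition on $V$ | Sufficiency |
|---|---|---|---|
| (a) | smooth | $V=\mathfrak c$ | Theorem V |
| (b) | smooth, with analytic foliation | dense | Theorem C |
| (c) | analytic | nonresonant | Theorem A |

Zung [Z2] gave smooth elliptic counterexamples at the classical level. In our counterexamples the principal symbols are already functions of $q$, so the obstruction is purely quantum.

**Method.** For Theorem A we construct a formal conjugating symbol $E$ whose coefficients are holomorphic on a fixed polydisc. We never estimate $E$. Instead, Floquet theory along complex periodic orbits shows that its logarithmic derivatives along a torus action are analytic symbols at regular points of $p$. The maximum principle carries these bounds to the singular point, and averaging produces an analytic conjugation.

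The complex torus action comes from [Z1]. Correcting an action operator by the logarithm of its monodromy is an idea of Weinstein [W] and Colin de Verdière [CdV]. The averaging is Bochner's linearization trick.

## 2. Two tools

### 2.1 A norm on symbols

We use a variant of the formal norm of Boutet de Monvel and Krée [BK]. For $a=\sum a_{\alpha k}(z-z_0)^\alpha h^k$, set
$$\|a\|_{z_0,\rho}=2\sum_{\alpha,k}|a_{\alpha k}|\,\frac{k!\,|\alpha|!}{(|\alpha|+2k)!}\,\rho^{|\alpha|+2k}.$$
We omit $z_0$ when it is $0$. With $w=|\alpha|+2k$,
$$\frac{3^{-w}}{k!}\le\frac{k!\,|\alpha|!}{w!}\le\frac1{k!}.\tag{2}$$
Hence $|a_k|\le\|a\|_{z_0,\rho}(3/\rho)^{2k}k!$ on the polydisc of radius $\rho/3$ about $z_0$. Conversely, by Cauchy's estimates, a symbol analytic near $z_0$ has finite norm for small $\rho$, with bounds depending only on its analytic bounds. If $a$ has no constant term, then $\|a\|_{z_0,\epsilon\rho}\le\epsilon\|a\|_{z_0,\rho}$ for $\epsilon\le1$.

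The product $\star$ is graded by weight. So the algebra of Taylor series at $z_0$ is an inverse limit of finite-dimensional algebras, and linear differential equations in it have unique solutions. Write $\ll$ for coefficientwise majorization of power series.

**Lemma 1.** *As series in $\rho$,*
$$\|a\star b\|_\rho\ll\|a\|_\rho\|b\|_\rho,\qquad\|\{a,b\}_\star\|_\rho\ll\partial_\rho\|a\|_\rho\;\partial_\rho\|b\|_\rho.$$

*Proof.* It suffices to treat $a=z^\alpha h^k$ and $b=z^\beta h^{k'}$. Let $s=|\alpha|$ and $s'=|\beta|$, and let $w,w'$ be the weights. The absolute values of the coefficients of $\Lambda^m(z^\alpha,z^\beta)$ sum to at most $\frac{s!}{(s-m)!}\frac{s'!}{(s'-m)!}$. So the $m$-th term of $a\star b$ has norm at most $\frac12R_m\|a\|_\rho\|b\|_\rho$, where
$$R_m=2^{-m}\,\frac{(k+k'+m)!}{k!\,k'!\,m!}\binom{s+s'-2m}{s-m}\binom{w+w'}{w}^{-1}.$$
Keeping one contribution to the coefficient of $t^w$ in
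$$(1+t)^{w+w'}=(1+t)^{s+s'-2m}(1+2t+t^2)^{k+k'+m}$$
gives
$$\binom{w+w'}w\ge2^m\binom{s+s'-2m}{s-m}\frac{(k+k'+m)!}{k!\,k'!\,m!}.$$
Thus $R_m\le4^{-m}$, and the first inequality follows.

Only odd $m$ contribute to $\{a,b\}_\star$. The $m$-th term is $1/m$ times the $(m-1)$-th term of
$$\textstyle\sum_j(\partial_{\xi_j}a\star\partial_{x_j}b-\partial_{x_j}a\star\partial_{\xi_j}b).$$
Now use the termwise bound just proved and $\sum_i\|\partial_{z_i}a\|_\rho\ll\partial_\rho\|a\|_\rho$. ∎

Two consequences hold at any base point.

- **(F)** A convergent power series, evaluated on analytic symbols without constant term, converges in norm for small $\rho$. In particular $(1+a)^{-1}$, $(1+a)^{-1/2}$ and $\log_\star(1+a)$ are analytic for such $a$.
- **(L)** If $\partial_tY_t=Y_t\star R_t$ and $Y_0=1$, then $\|Y_t\|\le2\exp(t\sup\|R_\cdot\|)$, by the Dyson series.

**Lemma 2.** *The maps $\Phi_t$ in (1) are $\star$-automorphisms of the Taylor algebra at $0$, and $\|\Phi_ta\|_\rho\le\|a\|_{2\rho}$ for small $\rho$ and $0\le t\le1$.*

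*Proof.* The derivation $\{g_t,\cdot\}_\star$ raises weights, so the Dyson series converges formally and defines an automorphism. There is a convergent series $G(\rho)=O(\rho^3)$ with $\|g_t\|_\rho\ll G(\rho)$ for all $t$. By Lemma 1,
$$\|\Phi_ta\|_\rho\ll\sum_m\frac{t^m}{m!}\big(G'(\rho)\partial_\rho\big)^m\|a\|_\rho=\|a\|_{\psi_t(\rho)},$$
where $\psi_t(\rho)=\rho+O(\rho^2)$ is the flow of $G'(\rho)\partial_\rho$. ∎

### 2.2 Division on a fixed polydisc

**Lemma 3.** *Let $\Delta\not\equiv0$ be holomorphic near $0\in\mathbb C^{2n}$. There are arbitrarily small polydiscs $D$ centred at $0$ with the following properties.*

1. *$\Delta$ has no zero on the distinguished boundary of $\frac12D$.*
2. *If $g$ is a formal power series and $\Delta g\in\mathcal O(D)$, then $g\in\mathcal O(D)$.*
3. *If $\varphi\in\mathcal O(D)$ and $\varphi(0)\ne0$, the germs of $\varphi$ and $\Delta$ are coprime at every point of $D$.*

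*Proof.* For a polyradius $r$ put $|f|_r=\sum|f_\alpha|r^\alpha$. Choose the ratios of the $r_j$ so that one monomial $bz^\gamma$ strongly dominates the other monomials of the lowest homogeneous part of $\Delta$. After scaling $r$ down,
$$|\Delta-bz^\gamma|_{tr}\le\tfrac12|b|(tr)^\gamma\qquad(0<t\le1).$$
Let $D$ have polyradius $r$. This gives (1).

Let $g_N$ be the truncation of $g$ at degree $N$. Then $\Delta g_N$ and $\Delta g$ agree up to degree $N+|\gamma|$. Therefore
$$|b|(tr)^\gamma|g_N|_{tr}\le|\Delta g|_{tr}+\tfrac12|b|(tr)^\gamma|g_N|_{tr}.$$
For $t<1$ this bounds $|g_N|_{tr}$ independently of $N$, which proves (2).

Every divisor on a polydisc is principal. So some $e\in\mathcal O(D)$ is a greatest common divisor of $\varphi$ and $\Delta$ at every point. We have $e(0)\neq0$ and $\Delta/e\in\mathcal O(D)$. By (2), $1/e\in\mathcal O(D)$, which proves (3). ∎

## 3. Proof of Theorem A

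### Step 1. Classical normalization

We may assume $V_s\neq0$. Choose $S\in V_s$ outside the countably many proper subspaces of $V_s$ cut out by integer relations among the $\lambda_j$. Write $\lambda=\lambda(S)$. Since
$$\{S,y^\alpha\eta^\beta\}=\lambda\cdot(\alpha-\beta)\,y^\alpha\eta^\beta,$$
a series commuting with $S$ commutes with all of $V_s$. After a real linear change of the $P_j$, we may assume that $dp_1(0)=0$ and that $S$ is the semisimple part of the quadratic part of $p_1$.

Take $\kappa$ from Theorem Z. Composing with a linear map, we may assume $d\kappa(0)=I$. The symplectic maps $\kappa_t(z)=\kappa(tz)/t$ join the identity to $\kappa$ and are analytic in $(t,z)$. The field $(d\kappa_t)^{-1}\partial_t\kappa_t$ is symplectic and $O(|z|^2)$, so it has a real analytic Hamiltonian $g_t=O(|z|^3)$. The corresponding transformation (1) acts on principal symbols by composition with $\kappa$. By Lemma 2 we may therefore assume $\{S,p_1\}=0$.

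Let $e_1,\dots,e_d$ be a basis of the lattice of integer vectors orthogonal to $\{\mu\in\mathbb Z^n:\lambda\cdot\mu=0\}$. Put $J_a=i\sum_je_{aj}y_j\eta_j$. These Hamiltonians generate an action of $(\mathbb R/2\pi\mathbb Z)^d$ by diagonal unitary matrices. Its action $\tau_\theta$ on symbols is by $\star$-automorphisms, and $\partial_{\theta_a}\tau_\theta=\tau_\theta X_{J_a}$. A series is invariant exactly when it commutes with $S$. Write $\langle a\rangle$ for the average of $\tau_\theta a$. In the rest of this section, norms and polydiscs refer to the coordinates $(y,\eta)$.

The operator $X_{p_1}$ commutes with the action and preserves the filtration by order of vanishing. On the zero-average part of each graded piece, its eigenvalues are nonzero numbers $\lambda\cdot(\alpha-\beta)$. Hence
$$X_{p_1}\text{ is bijective on formal power series of zero average.}\tag{3}$$
In particular all $p_j$ are invariant.

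Where $dp$ has rank $n$, any function commuting with all $p_j$ has its differential in the span of the $dp_j$. Let $\Delta\not\equiv0$ be an $n\times n$ minor of the Jacobian of $p$. By Cramer's rule there are holomorphic $\Delta_{aj}$ with
$$\Delta X_{J_a}=\sum_j\Delta_{aj}X_{p_j}.\tag{4}$$
Fix $D$ as in Lemma 3, so small that (4) and the analytic bounds on the $P_j$ hold on $D$.

### Step 2. A formal conjugation on $D$

**Lemma 4.** *Let $r_1,\dots,r_n\in\mathcal O(D)$ have zero average and satisfy $X_{p_i}r_j=X_{p_j}r_i$. Then there is $c\in\mathcal O(D)$ with $X_{p_j}c=r_j$ for all $j$.*

*Proof.* By (3) there is a formal series $c$ of zero average with $X_{p_1}c=r_1$. Then $X_{p_1}(X_{p_j}c-r_j)=0$, so $X_{p_j}c=r_j$ by (3) again.

By (4), $\Delta X_{J_a}c\in\mathcal O(D)$. Lemma 3(2) gives $X_{J_a}c\in\mathcal O(D)$. Each monomial of $c$ is multiplied by a nonzero element of $i\mathbb Z$ under some $X_{J_a}$. So the coefficients of $c$ are dominated by those of the $X_{J_a}c$, and $c\in\mathcal O(D)$. ∎

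Suppose that for some $k\ge1$ we have $P_j=N_j+h^kr_j+O(h^{k+1})$, with $N_j$ invariant and $\langle r_j\rangle=0$. The zero-average part of the coefficient of $h^k$ in $\{P_i,P_j\}_\star=0$ reads $X_{p_i}r_j=X_{p_j}r_i$.

Take $c$ from Lemma 4 and let $E_k=\exp_\star(ih^{k-1}c)$. This is defined in $\mathcal O(D)[[h]]$ by solving the differential equation of the exponential order by order. Then
$$E_k\star P_j\star E_k^{-1}=P_j+h^k\{c,p_j\}+O(h^{k+1})=N_j+O(h^{k+1}).$$
We iterate. The product $E=\cdots\star E_2\star E_1$ converges $h$-adically to an invertible element of $\mathcal O(D)[[h]]$, and
$$E\star P_j\star E^{-1}\text{ is invariant for all }j.\tag{5}$$

### Step 3. The key estimate

**Proposition 5.** *The symbols $B_a=E^{-1}\star\{J_a,E\}$ are analytic on $\frac12D$.*

*Proof.* Fix $a$ and drop it from the notation. Let $\tau_t$ be the circle action generated by $J$. Take $z_0\in D$ with $\Delta(z_0)\ne0$, and let $\gamma\subset D$ be its orbit. We first show that $B$ is analytic near $z_0$.

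Near $z_0$ the map $p$ is a submersion and $dJ$ lies in the span of the $dp_j$. So $J=G\circ p$ there, for a convergent series $G(s)=\sum G_\nu(s-p(z_0))^\nu$. Since $p$ is constant on $\gamma$,
$$\sup_{z\in\gamma}\|P_j-p_j(z_0)\|_{z,\rho}\to0\quad\text{as }\rho\to0.$$
By Lemma 1, the series
$$K=\sum_\nu G_\nu\,(P-p(z_0))^{\star\nu}$$
converges in these norms for small $\rho$, uniformly on $\gamma$. It defines an analytic symbol on a connected $\tau_t$-invariant neighbourhood of $\gamma$, with principal symbol $J$. Write $K=J+\frac hiR$. Then $R$ is analytic near $\gamma$.

Each $h$-coefficient of the series for $K$ converges uniformly near $\gamma$. Conjugation by $E$ acts at each order by finitely many differential operators, so it can be applied termwise. By (5),
$$E\star K\star E^{-1}=J+\tfrac hiL,$$
where $L$ is a $\tau_t$-invariant formal symbol near $\gamma$. Since $J\star E-E\star J=\frac hi\{J,E\}$, this identity says
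$$E\star R=L\star E+\{J,E\}.\tag{6}$$
Equivalently, $B=R-B'$ with $B'=E^{-1}\star L\star E$.

In the Taylor algebra at $z_0$, define
$$Y_t=E^{-1}\star\exp_\star(tL)\star\tau_tE.$$
By the invariance of $L$ and (6),
$$\partial_tY_t=E^{-1}\star\exp_\star(tL)\star\tau_t\big(L\star E+\{J,E\}\big)=Y_t\star\tau_tR,\qquad Y_0=1.$$
The symbols $\tau_tR$ are uniformly analytic near $z_0$. So $Y_{2\pi}$ is analytic near $z_0$, by (L). As $\tau_{2\pi}$ is the identity,
$$Y_{2\pi}=\exp_\star(2\pi B').$$
Let $b\in\mathbb C$ be the constant term of $B'$ at $z_0$. The formal identity
$$2\pi(B'-b)=\log_\star(e^{-2\pi b}Y_{2\pi})$$
and (F) show that $B'$ is analytic near $z_0$. Hence so is $B$.

By Lemma 3(1), this applies at every point of the distinguished boundary of $\frac12D$. By compactness, the coefficient of $h^k$ in $B$ is bounded there by $C^{k+1}k!$, with one constant $C$. That coefficient is holomorphic on $D$, so the maximum principle gives the same bound on $\frac12D$. ∎

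### Step 4. Averaging

Put $W_\theta=E^{-1}\star\tau_\theta E$. Then $W_0=1$ and $\partial_{\theta_a}W_\theta=W_\theta\star\tau_\theta B_a$. By Proposition 5 and (L), $\|W_\theta\|_\rho$ is bounded on $[0,2\pi]^d$ for small $\rho$. Each $W_\theta$ has constant term $1$. Their average
$$W=E^{-1}\star\langle E\rangle$$
is therefore analytic, with constant term $1$. By (5),
$$W^{-1}\star P_j\star W=\langle E\rangle^{-1}\star(E\star P_j\star E^{-1})\star\langle E\rangle$$
is invariant.

The map $a\mapsto W^{-1}\star a\star W$ is the time-one map of (1) with the constant generator $g=ih\log_\star W$. This generator is analytic, has weight $\ge3$, and has zero principal symbol. Concatenating with Step 1 gives $\Phi$.

### Step 5. Unitarity

Let $P$ be self-adjoint. Complex conjugation of symbols on $\mathbb R^{2n}$ reverses $\star$-products. It preserves invariant symbols, because $S$ is real.

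Put $N=W^{-1}\star P_1\star W$ and $A=\overline W\star W$. Then $A\star N=\overline N\star A$, and averaging gives $\langle A\rangle\star N=\overline N\star\langle A\rangle$. So $\langle A\rangle^{-1}\star A-1$ commutes with $N$ and has zero average. A first nonzero $h$-coefficient of this symbol would contradict (3). Hence $A$ is invariant.

Replace $W$ by $W\star A^{-1/2}$, which is analytic by (F) and still normalizes $P$. Now $\overline W\star W=1$, so $ih\log_\star W$ is real.

### Step 6. The nonresonant case

Here $\Phi P_j$ is a series in $h$ and $u_l=y_l\eta_l$:
$$\Phi P_j=\sum f_{\nu k}u^\nu h^k,\qquad|f_{\nu k}|\le C^{N+1}N^k,\quad N=|\nu|+k.$$
We must convert ordinary powers to $\star$-powers. The Moyal formula gives
$$u_l\star u_l^m=u_l^{m+1}+\tfrac14m^2h^2u_l^{m-1}.$$
So $u_l^m$ is obtained by substituting $\star$-powers of $u_l$ in the polynomial $\pi_m(s,h)$ defined by
$$\pi_0=1,\qquad\pi_1=s,\qquad\pi_{m+1}=s\pi_m-\tfrac14m^2h^2\pi_{m-1}.$$
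It is homogeneous of degree $m$, and by induction $\pi_m\ll(s+Nh)^m$ for $m\le N$.

Set $F_j=\sum f_{\nu k}h^k\prod_l\pi_{\nu_l}(s_l,h)$. Its part of total degree $N$ is majorized by
$$C^{N+1}\sum_{|\nu|+k=N}(Nh)^k\prod_l(s_l+Nh)^{\nu_l}.$$
So the coefficient of $s^\nu h^k$ in $F_j$ is at most $C_1^{N+1}N^k\le C_1^{N+1}e^Nk!$. Thus $F_j$ is an analytic symbol. The $u_l$ are linear combinations of the $q_l$, which completes the proof. ∎

## 4. Proof of Theorem B

Norms of symbols now refer to the real coordinates $z$. Put $\Pi=\Pi_M$, $\rho=24\sqrt\delta$ and
$$[a]=\Pi\,\mathrm{Op}(a_{\le M})\,\Pi.$$
Define $G_t$ by $\partial_tG_t=\frac ih[g_t]G_t$ and $G_0=I$, and set $U=G_1^{-1}$. These operators commute with $\Pi$.

**Polynomial symbols.** Writing $\mathrm{Op}(z_j)$ in terms of creation and annihilation operators shows that it changes $\mathcal N$ by $\pm1$ and that
$$\|e^{s\mathcal N}\mathrm{Op}(z_j)e^{-s\mathcal N}\Pi_m\|\le e^s\sqrt{2h(m+1)},\qquad s\in\{0,1\}.$$
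The Weyl quantization of a monomial is the average of the ordered products of its factors. Also $h^k\le\delta^k/k!$ for $k\le M$. With (2), this gives, for every polynomial $b$ of weight at most $2M$,
$$\|e^{s\mathcal N}\mathrm{Op}(b)e^{-s\mathcal N}\Pi_{2M}\|\le\|b\|_\rho.\tag{7}$$

Since $g_t$ has real principal symbol, (7) gives $[g_t]-[g_t]^*=O(h)$. So $G_t^{\pm1}$ is uniformly bounded, and it is unitary when $g_t$ is real. Since $g_t$ has weight $\ge3$, (7) and Gronwall's lemma also give
$$\|e^{\mathcal N}G_tG_1^{-1}e^{-\mathcal N}\|\le\exp(C\delta^{3/2}/h),\tag{8}$$
with $C$ independent of $\delta$.

**Products.** For analytic $a,b$ and small $\delta$, we claim
$$\|([a][b]-[a\star b])e^{-\mathcal N}\|\le Ce^{-M}.\tag{9}$$
Removing the middle projector from $[a][b]$ produces the error
$$\Pi\,\mathrm{Op}(a_{\le M})\,(\Pi_{2M}-\Pi)e^{-\mathcal N}\cdot e^{\mathcal N}\mathrm{Op}(b_{\le M})e^{-\mathcal N}\Pi,$$
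which is $O(e^{-M})$ by (7). Next, $a_{\le M}\star b_{\le M}-(a\star b)_{\le M}$ contains only weights in $(M,2M]$. Its $\rho$-norm is at most $e^{-M}\|a\|_{e\rho}\|b\|_{e\rho}$. This proves (9).

**Conjugation.** Let $a=P_j$ and $a_t=\Phi_ta$. By Lemmas 1 and 2, $a_t$ and $\partial_ta_t$ are uniformly analytic. Set
$$D_t=[\partial_ta_t]-\tfrac ih\big([g_t][a_t]-[a_t][g_t]\big).$$
For analytic $b$, the difference $[b]-h^{-1}[hb]$ involves only the weights $M-1$ and $M$, so it is $O(e^{-M})$. Hence (1) and (9) give $\|D_te^{-\mathcal N}\|\le Ch^{-1}e^{-M}$. By Duhamel's formula,
$$[\Phi a]-U^{-1}[a]U=\int_0^1G_1G_t^{-1}D_tG_tG_1^{-1}\,dt.$$
Using (8) and $\|e^{\mathcal N}\Pi_{M/2}\|\le e^{M/2}$, we get
$$\|([\Phi a]-U^{-1}[a]U)\Pi_{M/2}\|\le Ch^{-1}\exp\big(-M/2+C\delta^{3/2}/h\big).\tag{10}$$
This is exponentially small if $\delta$ is small.

**Comparison with $\mathbf P_j=\mathrm{Op}(\sigma)$.** Let $b=\sigma-a_{\le M}$, and write $|z|_\infty=\max|z_l|$. Fix a small $r>0$, independent of $\delta$, with $\|a\|_{3er}<\infty$. For small $\delta$ and $h$, the realization estimate with $L=M+1$ and (2) give
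$$|b|\le Ce^{-M}\ \text{ if }|z|_\infty\le r,\qquad|b|\le C(|z|_\infty/r)^M\ \text{ if }|z|_\infty\ge r.$$

We use the standard formula $\mathrm{Op}(b)=(\pi h)^{-n}\int b(\zeta)\mathcal R_\zeta\,d\zeta$, where $\mathcal R_\zeta$ is the unitary reflection about the phase-space point $\zeta$. It satisfies
$$2\zeta_l\mathcal R_\zeta=\mathrm{Op}(z_l)\mathcal R_\zeta+\mathcal R_\zeta\mathrm{Op}(z_l).$$
Iterate this identity $2M$ times, and use $\|\mathrm{Op}(z_l)^m\Pi\|\le(6\delta)^{m/2}$ for $m\le2M$. This yields
$$\|\Pi\mathcal R_\zeta\Pi\|\le\min\{1,(6\delta/|\zeta|_\infty^2)^M\}.$$
If $6\delta\le r^2/e$, integration gives $\|\Pi\mathbf P_j\Pi-[a]\|\le Ch^{-n}e^{-M}$. Together with (10), this proves the theorem. ∎

## 5. Proof of Theorem C

We use the following theorem of Łojasiewicz and Whitney [M, Chapters II and VI].

> If $\Delta$ is real analytic on an open set $\Omega$, the ideal $\Delta C^\infty(\Omega)$ is closed. It consists of the functions whose Taylor series at each point is divisible by that of $\Delta$.

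**The group.** In Williamson coordinates, $\mathfrak c$ has a basis $J_1,\dots,J_d,H_1,\dots,H_{n-d}$. In this section the $J_a$ are the elliptic forms $\frac12(x_j^2+\xi_j^2)$ and the angular momenta of the focus-focus pairs, and the $H_k$ are the remaining forms. The $J_a$ span a subalgebra $\mathfrak t$ and generate a torus $T$ of real orthogonal matrices. Averages now refer to $T$.

We have $\exp\mathfrak c\cong T\times\mathbb R^{n-d}$. Its unitary characters correspond to the *integral forms*, meaning the real linear forms $\ell$ on $\mathfrak c$ with all $\ell(J_a)\in\mathbb Z$. So $V$ is dense exactly when no nonzero integral form vanishes on it. This implies
$$V+\mathfrak t=\mathfrak c,\qquad\text{no }\mu\in\mathbb Z^d\setminus\{0\}\text{ vanishes on }V\cap\mathfrak t.\tag{11}$$
For the second assertion, such a $\mu$ would extend by zero on $V$ to an integral form.

**Classical preparation.** The functions $f_j$ Poisson commute, are independent, and have linear part $V$, which is nonresonant. By Theorem Z and (3), they become analytic functions of $q$ in suitable symplectic coordinates. Conjugating $P$ by a unitary Fourier integral operator, we may work in these coordinates.

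Now $dp=A\,df$ shows that $p_j\in C_q$. Taking the Lie derivative along $X_{q_l}$ gives $(X_{q_l}A)\,df=0$, so the entries of $A$ lie in $C_q$ too.

Express the $X_{f_j}$ in terms of the $X_{H_k}$ and $X_{J_a}$, with coefficients analytic in $q$. By (11), the columns belonging to the $H_k$ have full rank at $0$. Row reduction therefore gives an invertible matrix $A'$ over $C_q$ such that $A'X_p$ consists of the fields
$$Z_k=X_{H_k}+\sum_a\nu_{ka}X_{J_a}\quad(k\le n-d),\qquad Y_i=\sum_a\omega_{ia}X_{J_a}\quad(i\le d).$$
Here $\nu$ and $\omega$ are real analytic functions of $q(z)$, and $\Delta=\det\omega\not\equiv0$. The rows of $\omega(0)$ span $V\cap\mathfrak t$. By (11),
$$\omega(0)\mu\ne0\qquad\text{for all }\mu\in\mathbb Z^d\setminus\{0\}.\tag{12}$$
Take $D$ from Lemma 3 for this $\Delta$, with $\omega$ holomorphic on $D$. Let $\Omega\subset D$ be a small real ball centred at $0$.

**Lemma 6.** *Let $r_1,\dots,r_n\in C^\infty(\Omega)$ have zero average and satisfy $X_{p_i}r_j=X_{p_j}r_i$. Then there is $c\in C^\infty(\Omega)$ with $X_{p_j}c=r_j$ for all $j$. It can be taken real if the $r_j$ are real.*

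*Proof.* Write $A'r=(s,t)$, in accordance with $A'X_p=(Z,Y)$. The entries of $A'$ lie in $C_q$, so $s$ and $t$ have zero average, and
$$Y_it_j=Y_jt_i,\qquad Y_is_k=Z_kt_i.$$
Denote Fourier components under $T$ by a superscript $\mu$. The first relation becomes $(\omega\mu)_i\,t^\mu=t_i^\mu\,\omega\mu$. Put $u=(\operatorname{adj}\omega)\,t$. Then
$$(\omega\mu)_i\,u^\mu=\Delta\,t_i^\mu\,\mu.\tag{13}$$

For $\mu\neq0$, use (12) to choose $i$ with $(\omega\mu)_i(0)\neq0$. By Lemma 3(3), $(\omega\mu)_i$ is a non-zero-divisor modulo $\Delta$ in the ring of holomorphic germs at each point of $\Omega$. By flatness of completion, the same holds for formal series. So (13) shows that $\Delta$ divides the Taylor series of $u^\mu$ at every point.

By the quoted theorem, $u^\mu$ is divisible by $\Delta$ in $C^\infty(\Omega)$. The Fourier series of $u$ converges in $C^\infty(\Omega)$ and the ideal is closed. Hence $u=\Delta v$ with $v$ smooth, and $\omega v=t$.

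We have $v^0=0$, and by (13) each $v^\mu$ is pointwise proportional to $\mu$. The series
$$c=\sum_{\mu\ne0}\frac{\mu\cdot v^\mu}{i|\mu|^2}$$
converges in $C^\infty(\Omega)$ and satisfies $X_{J_a}c=v_a$. Thus $Y_ic=t_i$.

Finally, $Y_i(Z_kc-s_k)=Z_kt_i-Y_is_k=0$. Since $\Delta\ne0$ on a dense set, $Z_kc-s_k$ is $T$-invariant. It has zero average, so it vanishes. This proves $X_pc=r$. If $r$ is real, take the real part of $c$. ∎

**End of the proof.** Run the induction of §3, Step 2, with Lemma 6 in place of Lemma 4. After Borel summation we obtain an elliptic operator, unitary in the self-adjoint case, that conjugates all $P_j$ to $T$-invariant symbols. So we may assume $\{J_a,P_j\}_\star=0$.

By (11), there are real linear combinations $P'_1,\dots,P'_{n-d}$ of the $P_j$ whose quadratic parts, together with the $J_a$, form a basis of $\mathfrak c$. Then $R=(P',J)$ is a nondegenerate system commuting with every $P_j$. By Theorem V, after one more conjugation, all $R_i$ lie in $\mathcal C_Q$.

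The Hamiltonian fields of their principal symbols span the same space as the $X_{q_l}$ on a dense set. So any symbol $a$ commuting with all $R_i$ has $a_0\in C_q$. Since $\mathcal C_Q$ is commutative, $(a-a_0)/h$ also commutes with all $R_i$. By induction, $a\in\mathcal C_Q$. Apply this to $a=P_j$. ∎

## 6. Proof of Theorem D

Only necessity remains. Suppose that $V$ violates the relevant condition, so that $m=\dim V<n$. Choose a nonzero real linear form $\ell$ on $\mathfrak c$ vanishing on $V$, as follows.

- In case (a), take any such form.
- In case (b), take an integral one.
- In case (c), let $\mu\neq0$ be an integer combination of the $\lambda_j$ vanishing on $V$. The set $\{\pm\lambda_j\}$ is stable under conjugation. Replacing $\mu$ by one of $\mu\pm\bar\mu$, we may assume $\mu=\ell$ or $\mu=i\ell$ with $\ell$ real.

Choose a basis $g_1,\dots,g_n$ of $\mathfrak c$ whose first $m$ elements span $V$ and whose first $n-1$ elements span $\ker\ell$. Let
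$$\Omega_0=\Big\{z\in\mathbb R^{2n}:\prod_jy_j\eta_j\neq0\Big\}.$$
This is an open dense cone on which $dq$ has rank $n$. It equals $q^{-1}(O)$ for an open set $O\subset\mathbb R^n\setminus\{0\}$.

Take $z_0\in\Omega_0$ with $g_1(z_0)\ne0$. Subtracting a multiple of $g_1$ from $g_n$, we may assume $g_n(z_0)=0$. Put $z_k=z_0/k$ for $k\ge1$.

We will construct real smooth functions $\tilde g_1,\dots,\tilde g_{n-1}$ of $q$, with $\tilde g_j-g_j$ flat at $0$, and a real smooth function $r$, such that
$$\{\tilde g_j,r\}_\star=0\quad(j<n),\qquad\{g_n,r\}(z_k)\ne0\quad(k\ge1).\tag{14}$$

**Construction in case (c).** Take $\tilde g_j=g_j$. Let $u$ be a monomial in $(y,\eta)$ with $\{g,u\}=\mu(g)u$ for all $g\in\mathfrak c$. Put $r=\operatorname{Re}(\zeta u)$, with $\zeta\in\mathbb C$ chosen so that $\{g_n,r\}(z_0)\ne0$. Homogeneity gives (14).

**Construction in cases (a) and (b).** For each integral form $\ell'$ there is a smooth function $u_{\ell'}:\Omega_0\to S^1$ with $\{g,u_{\ell'}\}=i\ell'(g)u_{\ell'}$ for $g\in\mathfrak c$. It is a product of integer powers of the $y_j/|y_j|$ and imaginary powers of the $|y_j|$.

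Take disjoint balls in $O$, centred at the points $q(z_k)$ and shrinking to $0$. In the $k$-th ball take cutoffs $\chi_k,\tilde\chi_k$, with $\chi_k(q(z_k))=1$ and $\tilde\chi_k=1$ near $\operatorname{supp}\chi_k$. For integral forms $\ell_k$ with $\ell_k(g_n)\neq0$, put
$$\tilde g_j=g_j-\sum_k\frac{\ell_k(g_j)}{\ell_k(g_n)}\,\tilde\chi_k(q)\,g_n,\qquad r=\sum_k\epsilon_k\,\chi_k(q)\operatorname{Im}\frac{u_{\ell_k}}{u_{\ell_k}(z_k)}.$$
In case (b) take $\ell_k=\ell$, so that $\tilde g_j=g_j$. In case (a), the directions of integral forms are dense. We let the direction of $\ell_k$ tend to that of $\ell$ so fast that the first sum converges in $C^\infty$ as a function of $q$. In both cases we then choose $\epsilon_k>0$ so small that the second sum converges in $C^\infty$.

Near the support of the $k$-th term of $r$, the function $\tilde g_j$ is a quadratic form in $\ker\ell_k$. Also $\{g_n,r\}(z_k)=\epsilon_k\ell_k(g_n)$. This proves (14).

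**The system.** Define
$$P_j=\tilde g_j\ \ (j\le m),\qquad P_j=\tilde g_j\star\tilde g_j\ \ (m<j<n),\qquad P_n=g_n\star g_n+hr.$$
These real symbols commute, by (14) and the commutativity of $\mathcal C_Q$. Their principal symbols are almost everywhere independent near $0$, and their linear part is $V$. In case (b) the principal symbols are polynomials. In case (c) the full symbols are polynomials. So $P$ belongs to the required class.

**The obstruction.** Suppose that $U$ normalizes $P$. Then the operators $UQ_lU^{-1}$ commute with $P_n$ near $0$. Write their symbols as $\iota_l+hs_l+\cdots$, where $\iota$ is $q$ composed with a local diffeomorphism. The first two orders of the commutation relation are
$$\{\iota_l,g_n^2\}=0,\qquad\{\iota_l,r\}+2g_n\{s_l,g_n\}=0.$$
The first gives $\{\iota_l,g_n\}=0$. Hence $X_{g_n}$ is a linear combination of the $X_{\iota_l}$ at each regular point of $\iota$. The second then gives $\{g_n,r\}=0$ at each regular point of $\iota$ on $\{g_n=0\}$.

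The critical set of $\iota$ is a finite union of submanifolds of codimension at least two, whereas $\{g_n=0\}$ is a smooth hypersurface near $z_k$. By continuity, $\{g_n,r\}(z_k)=0$ for large $k$. This contradicts (14). ∎
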